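\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate,parskip}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bi}{{\bm i}}
\newcommand{\bN}{{\bm N}}
\newcommand{\Risk}{\mathfrak{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Two-Fit Debiased Machine Learning]{Two-Fit Debiased Machine Learning with Multiway Dependence and the Minimal Amount of Sample Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how much sample splitting debiased machine learning (DML) needs when nothing is known about the first-stage learner except its accuracy. The data may be independent or clustered along any number of dimensions, with $n$ clusters in the shortest. We correct the full-sample GMM moment with one additional fit, which omits $m$ randomly chosen clusters per dimension. If the learner has the usual $o(n^{-1/4})$ error in and out of sample, then $m=\lceil\sqrt n\rceil$ gives asymptotic linearity, normality and consistent standard errors, with no entropy or stability condition. A variant with a small pilot fit covers learners that interpolate. We then prove a matching lower bound. In the partially linear model, if the learner has error $\delta$ and each fit omits at most $m$ clusters per dimension, the minimax distance to the oracle estimator is of order $\delta^2+\delta/\sqrt{m+1}$, whether two fits or unlimited fits are allowed. One fit does not attain this order. In particular, when $m=o(\sqrt n)$, no way of combining such fits, leave-one-out included, is $\sqrt n$-consistent for all learners with error $o(n^{-1/4})$.
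\end{abstract}

\maketitle

\section{Introduction}

Debiased machine learning (DML) combines an orthogonal moment condition with cross-fitting; see \citet{CCDDHNR} and \citet{CEINR}. Orthogonality makes the population moment insensitive to first-stage errors. Cross-fitting ensures that no score is evaluated on an observation used to train the first stage. Together they allow the learner to be treated as a black box: its accuracy matters, and its inner workings do not.

Under multiway clustering this generality is expensive. With $K$ clustering dimensions and $F$ folds in each, the scheme of \citet{CKMS} fits the learner $F^K$ times, each time on a fraction $(1-1/F)^K$ of the cells. Five folds in three dimensions mean 125 fits, each on about half of the data. Larger training samples require more folds and hence still more fits.

The existing ways around this cost open the box. One restricts the entropy of the functions the learner can produce, as in \citet{BCK}. \citet{ChenChiang}, the starting point of this paper, carry that approach to multiway clustering. Their theorem requires a VC-type class whose index is $o(\sqrt n)$, where $n$ is the smallest number of clusters in a dimension. Another way is to assume that the learner is stable; see \citet{CSA} and \citet{CaoLeung}. Both kinds of condition are hard to verify for a tuned ensemble or network. For i.i.d.\ data, \citet{Velez} shows that accuracy alone justifies cross-fitting with up to order $\sqrt n$ folds, and he uses stability beyond that range. This leaves a basic question. If only the accuracy of the learner is known, how many times must it be fitted, and how much data must be withheld from it?

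The answer is two fits and order $\sqrt n$ clusters, for every $K$. Let $\hat\eta$ be the full-sample fit. Draw $m$ clusters at random in each dimension, let $S$ be the block where they intersect, and let $\check\eta$ be fitted without those clusters. We call $S$ the \emph{audit block}, and we replace the full-sample moment by
\begin{equation}\label{eq:audit}
\hat\psi(\theta)=\E_N\,\psi(\cdot,\theta,\hat\eta)+\E_S\bigl[\psi(\cdot,\theta,\check\eta)-\psi(\cdot,\theta,\hat\eta)\bigr],
\end{equation}
where $\E_N$ and $\E_S$ average over the array and the block. The correction removes the overfitting bias exactly. For a learner with error $\delta$, it adds noise of order $\delta/\sqrt m$. Under the usual rate $\delta=o(n^{-1/4})$, imposed in and out of sample, the choice $m=\lceil\sqrt n\rceil$ therefore gives the same first-order behaviour as knowing the nuisance parameter. Both fits use all but a vanishing fraction of the cells. If the learner is inaccurate in sample, a small pilot fit and a somewhat larger $m$ give the same conclusion.

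Our second result is that this cannot be improved. In the partially linear model, consider all procedures that call the learner on training sets omitting at most $m\le n/2$ clusters per dimension. The sets may be chosen adaptively, and the fitted functions may be processed in any way. The minimax distance to the oracle estimator is of order
\[
\delta^2+\min\Bigl\{\delta,\frac1{\sqrt{m+1}}\Bigr\}\ \text{ with one fit},\qquad
\delta^2+\frac{\delta}{\sqrt{m+1}}\ \text{ with two or more}.
\]
Thus the second fit changes the rate, and later fits do not. Some condition beyond accuracy, such as entropy or stability, is unavoidable for every procedure that withholds $o(\sqrt n)$ clusters. To our knowledge, both results are new already for i.i.d.\ data.

The form of \eqref{eq:audit} is that of the difference estimator in survey sampling \citep{SSW}, which also underlies prediction-powered inference \citep{PPI}. Its closest use known to us is by \citet{MAJV}, who approximate a leave-one-out criterion by correcting full-data surrogates on a subsample. \citet{Burman} and \citet{Huang} combine in-sample and held-out losses in other ways to estimate prediction risk. Here the whole subsample is withheld from a single refit, and this is what makes a stability condition unnecessary.

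The term $\delta^2$ in the lower bound is known from the structure-agnostic theory of \citet{BKW}; see \citet{JMS} for the partially linear model. That theory takes the nuisance estimates as given, so it does not address how they share data with the second stage. \citet{GYCF} and \citet{HuSL} study rates when the learner is described by a function class with approximation and stochastic error budgets. \citet{McGrathMukherjee} show that particular estimators are suboptimal without splitting. \citet{NUW} exhibit a learner whose cross-validation folds of size $m$ have covariance of order $1/m$. Our bound applies to all procedures, in a query model like those of \citet{KimBarber} and \citet{LuoBarber}. Its main ingredient is a learner built from a random polynomial of degree about $n/m$ in the treatments. Part of its overfitting is identical in every leave-$m$-out fit, and that part cannot be told apart from confounding.

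Section~\ref{sec:setup} describes the sampling model. Section~\ref{sec:gmm} develops the estimator and its standard errors. Section~\ref{sec:minimax} gives the minimax theorem, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

\section{Setup and Notation}\label{sec:setup}

Fix $K\ge1$. We observe $W_\bi$ for $\bi=(i_1,\dots,i_K)$ in $[\bN]=[N_1]\times\dots\times[N_K]$, where $[u]=\{1,\dots,u\}$. Put $N=\prod_kN_k$ and $n=\min_kN_k$. Cells $\bi$ and $\bi'$ \emph{share a cluster} if $i_k=i_k'$ for some $k$. As in \citet{DDG21} and \citet{ChenChiang}, the observations take values in a Borel space and belong to an infinite array that is separately exchangeable and dissociated:
\begin{enumerate}
\item[(SE)] Permuting the labels within each dimension does not change the law of $(W_\bi)_{\bi\in\N^K}$.
\item[(D)] If no cell of $I$ shares a cluster with a cell of $I'$, then $(W_\bi)_{\bi\in I}$ and $(W_\bi)_{\bi\in I'}$ are independent.
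\end{enumerate}
The case $K=1$ is i.i.d.\ sampling. A cell may contain a random number of units, in which case the score below is the sum over those units.

By the Aldous--Hoover--Kallenberg theorem \citep[Corollary 7.35]{Kallenberg}, we may write $W_\bi$ as a fixed function of independent uniform variables, with one variable for each non-empty set of dimensions and each choice of labels in those dimensions. We denote by $U_{k,j}$ the variable attached to cluster $j$ of dimension $k$ alone.

\subsection*{Notation.}
The law of one cell is $P$, and $Pf=\int f\,dP$. If $f$ is random, the integral is over its argument only. For a set of cells $I$, let $\E_If=|I|^{-1}\sum_{\bi\in I}f(W_\bi)$, and let $\E_N=\E_{[\bN]}$. The symbols $\E$ and $\Pr$ without subscripts refer to all sources of randomness. Norms are Euclidean or Frobenius, and fitted functions are assumed jointly measurable. Limits are taken as $n\to\infty$ along an arbitrary sequence of data generating processes. The conclusions are therefore uniform over classes on which the assumptions hold uniformly.

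\section{Two-Fit Debiased Machine Learning for GMM}\label{sec:gmm}

The target $\theta_0\in\Theta\subset\R^d$ solves $P\psi(\cdot,\theta_0,\eta_0)=0$. The score $\psi$ takes values in $\R^q$, with $d$ and $q$ fixed, and $\eta_0$ is a nuisance parameter. Given an integer $1\le m<n$, the procedure is as follows.
\begin{enumerate}
\item Compute the \emph{working fit} $\hat\eta$ from all the data.
\item Draw independent, uniformly distributed subsets $S_k\subset[N_k]$ of size $m$, and set $S=S_1\times\dots\times S_K$. Compute the \emph{audit fit} $\check\eta$ from the cells that share no cluster with any cell of $S$.
\item With $\hat\psi$ as in \eqref{eq:audit} and a symmetric weighting matrix $\hat\Upsilon$, let $\hat\theta$ minimise $\hat\psi(\theta)'\hat\Upsilon\hat\psi(\theta)$ over $\Theta$.
\end{enumerate}
The learners may be randomised. We require that the data, the learners' seeds and $S$ be mutually independent, and that $\hat\eta$ not depend on $S$. Tuning counts as part of a fit, so $\check\eta$ must be tuned without the withheld clusters. It is trained on at least a fraction $1-Km/n$ of the cells.

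\subsection{Main results for the two-fit estimator}

Write $\psi_0=\psi(\cdot,\theta_0,\eta_0)$ and $f_\eta=\psi(\cdot,\theta_0,\eta)-\psi_0$. We measure the error of the working fit in sample and that of the audit fit out of sample:
\[
\hat r^2=\E_N\|f_{\hat\eta}\|^2,\qquad \check r^2=P\|f_{\check\eta}\|^2 .
\]
The first result holds in finite samples and places no condition on the learners.

\begin{theorem}[Exact removal of overfitting bias]\label{thm:finite}
Under (SE) and (D),
\begin{equation}\label{eq:decomp}
\hat\psi(\theta_0)=\E_N\psi_0+Pf_{\check\eta}+\rho_1+\rho_2,
\end{equation}
where $\rho_1=(\E_N-\E_S)f_{\hat\eta}$ and $\rho_2=(\E_S-P)f_{\check\eta}$, on the event that $\check r<\infty$. Given the data and the seeds, $\rho_1$ has mean zero and second moment at most $\hat r^2/m$. Given $S$, the seeds and the cells used to train $\check\eta$, the term $\rho_2$ has mean zero and second moment at most $\check r^2/m$.
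\end{theorem}

Section~\ref{pf:finite} contains the proof. The two remainders are centred for different reasons. The audit fit has not seen the data in $S$. The working fit has seen them, but it does not know which cells will be audited, so its overfitting on $S$ is a random sample of its overfitting on the whole array. The oracle score cancels from the correction, which is why a small block is enough.

Let $J_0=-P\partial_\theta\psi(\cdot,\theta_0,\eta_0)$, let $\phi_k(U_{k,i_k})=\E[\psi_0(W_\bi)\mid U_{k,i_k}]$, and put
\[
\Psi=\sum_{k=1}^K\frac n{N_k}\Var\bigl(\phi_k(U_{k,1})\bigr).
\]

\begin{assumption}\label{as:model}
Conditions (SE) and (D) hold. There are constants $c,C,\kappa>0$ and a function $\omega$ with $\omega(0+)=0$, none depending on $n$, such that the following hold.
\begin{enumerate}[(i)]
\item $\Theta$ is a fixed compact convex set containing the ball of radius $c$ about $\theta_0$. Moreover, $P\psi_0=0$ and $\|P\psi(\cdot,\theta,\eta_0)\|\ge c\|\theta-\theta_0\|$ on $\Theta$.
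\item $\psi$ is continuously differentiable in $\theta$, and
\begin{gather*}
P\|\psi_0\|^{2+\kappa}+P\sup_\theta\|\partial_\theta\psi(\cdot,\theta,\eta_0)\|^2\le C,\\
P\sup_{\|\theta_1-\theta_2\|\le u}\|\partial_\theta\psi(\cdot,\theta_1,\eta_0)-\partial_\theta\psi(\cdot,\theta_2,\eta_0)\|\le\omega(u).
\end{gather*}
\item $\hat\Upsilon=\Upsilon+o_P(1)$ for a non-random symmetric $\Upsilon$ with eigenvalues in $[c,C]$. The eigenvalues of $\Psi$ are at least $c$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:fits}
With $\Delta_\eta=\sup_\theta\|\partial_\theta\psi(\cdot,\theta,\eta)-\partial_\theta\psi(\cdot,\theta,\eta_0)\|$,
\begin{enumerate}[(i)]
\item $\E_N\Delta_{\hat\eta}^2+P\Delta_{\check\eta}^2=o_P(1)$;
\item $Pf_{\check\eta}=o_P(n^{-1/2})$;
\item $\hat r^2+\check r^2=o_P(m/n)$.
\end{enumerate}
\end{assumption}

Assumption~\ref{as:model} collects identification, smoothness and non-degeneracy conditions for the problem with known $\eta_0$. Assumption~\ref{as:fits} concerns only the accuracy of the two fits. Part (i) is consistency. Part (ii) is where orthogonality enters: it follows from the usual bound on $Pf_{\check\eta}$ by a product of first-stage errors. Part (iii) determines $m$.

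\begin{theorem}[Asymptotic linearity and normality]\label{thm:gmm}
Under Assumptions~\ref{as:model} and~\ref{as:fits}, with $M=(J_0'\Upsilon J_0)^{-1}J_0'\Upsilon$ and $\Sigma=M\Psi M'$,
\[
\sqrt n(\hat\theta-\theta_0)=M\sqrt n\,\E_N\psi_0+o_P(1),\qquad
\Sigma^{-1/2}\sqrt n(\hat\theta-\theta_0)\overset d\to N(0,I_d).
\]
\end{theorem}

See Section~\ref{pf:gmm} for the proof. The limit is the one in Theorem~1 of \citet{ChenChiang}. No VC-type condition is needed, and consistency of $\hat\theta$ is a conclusion.

\subsection{Choosing the size of the audit: two examples}

\begin{example}[The usual rate]
Suppose that $P\|f_\eta\|^2+\|Pf_\eta\|\le C\|\eta-\eta_0\|_{L^2(P)}^2$, as for smooth orthogonal scores. If $\|\check\eta-\eta_0\|_{L^2(P)}$ and $\hat r$ are $o_P(n^{-1/4})$, then parts (ii) and (iii) of Assumption~\ref{as:fits} hold with $m=\lceil\sqrt n\rceil$. If one nuisance component converges more slowly, only the product of the errors matters for (ii). Part (iii) then holds once $m$ is of larger order than $n$ times the larger squared error. \hfill$\lozenge$
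\end{example}

\begin{example}[Beyond the entropy range]
Let $K=1$ and $Y=\theta_0D+g_0(X)+\varepsilon$, with $g_0$ uniformly bounded. Let $X$ be uniform on $p$ points, $D$ a uniform sign and $\varepsilon$ standard normal, all independent. Take $\psi=D(Y-\eta(X))-\theta$, and fit $\eta$ by group means of $Y$, with the value zero for empty groups. The uncorrected estimator has bias $-\theta_0\E[\hat p]/n$, where $\hat p$ counts the non-empty groups. For fixed $\theta_0\neq0$ and $\sqrt n\ll p\ll n$, this bias dominates $n^{-1/2}$. On the other hand, $Pf_{\check\eta}=0$ and $\E[\hat r^2+\check r^2]=O(p/n)$ for $m\le n/2$. The two-fit estimator is therefore exactly unbiased, and Theorem~\ref{thm:gmm} applies when $m/p\to\infty$. \hfill$\lozenge$
\end{example}

\subsection{Variance estimation}

Standard errors need no further fits. Let $\bar\psi_{k,j}$ be the average of $\psi(W_\bi,\hat\theta,\hat\eta)$ over the cells with $i_k=j$. We use the middle matrix of \citet{DDG18} and \citet{ChenChiang},
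\[
\hat\Psi=\sum_{k=1}^K\frac n{N_k^2}\sum_{j=1}^{N_k}\bar\psi_{k,j}\bar\psi_{k,j}' .
\]
Let $\hat M$ be $M$ with $(J_0,\Upsilon)$ replaced by $(-\partial_\theta\hat\psi(\hat\theta),\hat\Upsilon)$, and set $\hat\Sigma=\hat M\hat\Psi\hat M'$.

\begin{theorem}[Consistent variance estimation]\label{thm:var}
Under Assumptions~\ref{as:model} and~\ref{as:fits}, $\hat\Sigma-\Sigma=o_P(1)$.
\end{theorem}

This is proved in Section~\ref{pf:var}.

\subsection{Learners that are inaccurate in sample}

A learner that interpolates its training data does not have small $\hat r$. The working fit, however, affects only the variance in \eqref{eq:decomp}, so a rough substitute will do. Train a \emph{pilot} $\tilde\eta$ on the block $[t]^K$. Run the procedure on the sub-array $\prod_k\{t+1,\dots,N_k\}$, with $m<n-t$ and with $\tilde\eta$ as the working fit. The audit fit may use every cell of the original array that shares no cluster with $S$.

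\begin{theorem}[Out-of-sample accuracy suffices]\label{thm:pilot}
Suppose that Assumption~\ref{as:model} holds, $t=o(n)$, $Pf_{\check\eta}=o_P(n^{-1/2})$, and
\[
P\Delta_{\tilde\eta}^2+P\Delta_{\check\eta}^2=o_P(1),\qquad P\|f_{\tilde\eta}\|^2+P\|f_{\check\eta}\|^2=o_P(m/n).
\]
Then the conclusions of Theorems~\ref{thm:gmm} and~\ref{thm:var} hold for this estimator, with $\E_N\psi_0$ and $\Sigma$ still referring to the original array.
\end{theorem}

Section~\ref{pf:pilot} gives the proof. Suppose that training on $u$ clusters per dimension gives score error $o_P(u^{-1/4})$. Then the last condition holds for any $t\to\infty$ and $m=\lceil n/\sqrt t\rceil$. For instance, $t\asymp m\asymp n^{2/3}$ requires one fit on almost all of the data and one on a vanishing fraction.

\section{Minimax Limits to Sample Splitting}\label{sec:minimax}

We now show that neither the number of fits nor the order of $m$ can be reduced. Let $\mathcal P$ be the class of arrays satisfying (SE) and (D) whose cells $W=(Y,D,X)\in\R\times[-1,1]\times\R$ obey
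\[
Y=\theta_0D+g_0(X)+\varepsilon,\qquad \E[\varepsilon\mid D,X]=0,
\]
with $|\theta_0|\le1$, $\E\varepsilon^4\le4$, $\E g_0(X)^4\le4$ and $\E\Var(D\mid X)\ge1/2$. The nuisance parameter is $\eta_0=(\pi_0,\ell_0)$, where $\pi_0(X)=\E[D\mid X]$ and $\ell_0(X)=\E[Y\mid X]$. With $V=D-\pi_0(X)$, the oracle estimator is
\[
\theta^*=\E_N[V(Y-\ell_0(X))]\big/\E_N[V^2],
\]
set to zero if the denominator vanishes.

A \emph{learner} maps a training sample $(W_\bi)_{\bi\in I}$ to a pair of functions $\hat\eta_I=(\hat\pi_I,\hat\ell_I)$. Call a set of cells $I$ \emph{permitted} if it meets at least $N_k-m$ clusters in each dimension $k$. An array law in $\mathcal P$ and a learner form an \emph{admissible pair} if, for every fixed permitted $I$,
\begin{equation}\label{eq:accuracy}
\E\bigl[P\|\hat\eta_I-\eta_0\|^4\bigr]\le\delta^4
\qquad\text{and}\qquad
\E\bigl[\E_I\|\hat\eta_I-\eta_0\|^4\bigr]\le\delta^4 .
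\end{equation}

A \emph{procedure with $B$ fits} knows $m$ and $\delta$, observes the whole array and may randomise. It chooses up to $B$ permitted sets, each in the light of the data and the earlier fits. It receives the corresponding functions $\hat\eta_I$ in full and returns a number $\hat\theta$. It has no other access to the learner. When $B=\infty$, it may see the fits on all permitted sets. Define
\[
\Risk_B=\inf\Bigl\{r:\ \text{some procedure with $B$ fits has }\sup\Pr(|\hat\theta-\theta^*|>r)\le\tfrac14\Bigr\},
\]
where the supremum runs over admissible pairs.

\begin{theorem}[Minimax distance to the oracle]\label{thm:minimax}
There are absolute constants $n_0$ and $\delta_0>0$ such that, for all $K\ge1$, $n\ge n_0$, $0<\delta\le\delta_0$ and integers $0\le m\le n/2$,
\begin{align*}
\Risk_1&\asymp\delta^2+\min\Bigl\{\delta,\frac1{\sqrt{m+1}}\Bigr\},\\
\Risk_B&\asymp\delta^2+\frac\delta{\sqrt{m+1}}\qquad\text{for }2\le B\le\infty .
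\end{align*}
The implied constants are absolute. For $m\ge1$, the two-fit estimator attains the second rate. Both lower bounds remain true with $\theta_0$ in place of $\theta^*$.
\end{theorem}

The upper bounds are proved in Section~\ref{pf:upper} and the lower bounds in Section~\ref{pf:lower}.

\begin{corollary}[The $\sqrt n$ threshold]\label{cor:threshold}
Let $m_n\le n/2$ and $0<\delta_n\le\delta_0$. All convergence statements below are uniform over admissible pairs.
\begin{enumerate}[(i)]
\item A procedure with $\sqrt n(\hat\theta-\theta^*)=o_P(1)$ exists if and only if $n\delta_n^4\to0$ and $n\delta_n^2/(m_n+1)\to0$. Two fits then suffice.
\item Such a procedure with one fit exists if and only if $n\delta_n^2\to0$.
\item If $m_n=o(\sqrt n)$, there is a sequence $\delta_n=o(n^{-1/4})$ for which no procedure, with any number of fits, has $\sqrt n(\hat\theta-\theta_0)=O_P(1)$.
\end{enumerate}
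\end{corollary}

The corollary is derived in Section~\ref{pf:cor}. To see the obstacle behind it, suppose that the fitted outcome regression is correlated with the treatment in the sample. The cause may be confounding, which should be partialled out, or overfitting, which should not. Refits can separate the two only if the overfitting changes when data are withheld. The proof constructs an accurate learner with an overfitting component of size $\delta/\sqrt{m+1}$ that is the same in every permitted fit.

\begin{remark}[Procedures covered]
For $K=1$, part (iii) covers leave-one-out, the jackknife and repeated cross-fitting with folds of size $o(\sqrt n)$, however the fits are aggregated. The order $\sqrt n$ for the number of folds in \citet{Velez} is thus the largest that accuracy alone can support in $\mathcal P$. For $K\ge2$, a split of the cells that leaves every cluster represented in each training set has $m=0$. \citet{Balkus} argue for such splits under an absolute continuity condition on the joint law of the training and evaluation data. The arrays in our proof do not satisfy that condition. \hfill$\lozenge$
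\end{remark}

\begin{remark}[Other calls to the learner]\label{rem:synthetic}
The restriction to permitted sets can be moved from the procedure to the guarantee. Allow the procedure to call the learner on any finite data sets, including small subsamples and perturbed or simulated records, and continue to assume only \eqref{eq:accuracy}. The lower bounds are unchanged; see Section~\ref{pf:synthetic}. \hfill$\lozenge$
\end{remark}

\section{Conclusion}\label{sec:conclusion}

A black-box learner with the usual rate can be used for debiased GMM at the cost of two fits, one of which withholds about $\sqrt n$ clusters per dimension. In the partially linear model, no procedure can do with a hold-out of smaller order, and none can do with a single fit that retains at least half of the clusters.

The gain over cross-fitting with a fixed number of folds is in computation and training size, since the first-order limit is the same. The lower bounds concern the worst case, and learners known to be simple or stable may need no hold-out. Our standard errors rely on non-degeneracy and omit the audit noise, which has relative order at most $\delta\sqrt{n/m}$. With few clusters this noise may matter, and we have not assessed it by simulation.

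\appendix
\section{Appendix}

We repeatedly use the conditional Markov inequality: if $Z_n\ge0$ and $\E[Z_n\mid\mathcal G_n]=o_P(a_n)$, then $Z_n=o_P(a_n)$. The constant $C$ may change from line to line.

\subsection{Proofs of the main results}

\subsubsection{Proof of Theorem~\ref{thm:finite}}\label{pf:finite}

Substituting $\psi(\cdot,\theta_0,\eta)=\psi_0+f_\eta$ in \eqref{eq:audit} gives \eqref{eq:decomp}. Given the data and the seeds, $(f_{\hat\eta}(W_\bi))_\bi$ is a fixed array and $S$ keeps its distribution. The claim for $\rho_1$ is then Lemma~\ref{lem:block}. Given $S$, Condition (D) makes $(W_\bi)_{\bi\in S}$ independent of the training cells of $\check\eta$. Conditioning also on those cells and the seeds fixes $f_{\check\eta}$ and does not change the law of $(W_\bi)_{\bi\in S}$. The claim for $\rho_2$ is then Lemma~\ref{lem:array}. \qed

\subsubsection{Proof of Theorem~\ref{thm:gmm}}\label{pf:gmm}

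\textbf{Step 1.} Theorem~\ref{thm:finite}, Assumption~\ref{as:fits}(ii)--(iii) and Lemma~\ref{lem:array} give
\begin{equation}\label{eq:moment}
\hat\psi(\theta_0)=\E_N\psi_0+o_P(n^{-1/2})=O_P(n^{-1/2}).
\end{equation}

\textbf{Step 2.} Let $\hat J(\theta)=-\partial_\theta\hat\psi(\theta)$ and $J(\theta)=-P\partial_\theta\psi(\cdot,\theta,\eta_0)$. Then
\[
\sup_\theta\|\hat J(\theta)+\E_N\partial_\theta\psi(\cdot,\theta,\eta_0)\|
\le\E_N\Delta_{\hat\eta}+\E_S\Delta_{\hat\eta}+\E_S\Delta_{\check\eta}.
\]
Under the two conditionings in Theorem~\ref{thm:finite}, the last two terms have means $\E_N\Delta_{\hat\eta}$ and $P\Delta_{\check\eta}$. The right side is therefore $o_P(1)$. Next, cover $\Theta$ by $L(u)$ balls of radius $u$. Lemma~\ref{lem:array} at their centres and Assumption~\ref{as:model}(ii) give
\[
\E\sup_\theta\|(\E_N-P)\partial_\theta\psi(\cdot,\theta,\eta_0)\|\le CL(u)n^{-1/2}+2\omega(u).
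\]
Letting $n\to\infty$ and then $u\to0$, we obtain $\sup_\theta\|\hat J(\theta)-J(\theta)\|=o_P(1)$.

\textbf{Step 3.} Integrating $\hat J-J$ along the segment from $\theta_0$ to $\theta$ shows that, uniformly in $\theta$,
\[
\hat\psi(\theta)=\hat\psi(\theta_0)+P\psi(\cdot,\theta,\eta_0)+o_P(1)\|\theta-\theta_0\|.
\]
Hence $\|\hat\psi(\hat\theta)\|\ge(c-o_P(1))\|\hat\theta-\theta_0\|-\|\hat\psi(\theta_0)\|$. Since $\hat\theta$ minimises the criterion, $\|\hat\psi(\hat\theta)\|\le C\|\hat\psi(\theta_0)\|$ with probability tending to one. Thus $\hat\theta-\theta_0=O_P(n^{-1/2})$.

With probability tending to one, $\hat\theta$ is interior and $\hat J(\hat\theta)'\hat\Upsilon\hat\psi(\hat\theta)=0$. Also $\hat\psi(\hat\theta)=\hat\psi(\theta_0)-\bar J(\hat\theta-\theta_0)$, where $\bar J$ is the average of $\hat J$ on the segment. Both $\hat J(\hat\theta)$ and $\bar J$ equal $J_0+o_P(1)$. Letting $\theta\to\theta_0$ in Assumption~\ref{as:model}(i) shows that the singular values of $J_0$ are at least $c$. Solving for $\hat\theta-\theta_0$ and using \eqref{eq:moment} gives the linear expansion.

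\textbf{Step 4.} By Lemma~\ref{lem:hajek},
\[
\sqrt n\,\E_N\psi_0=\sum_{k=1}^K\sum_{j=1}^{N_k}\frac{\sqrt n}{N_k}\phi_k(U_{k,j})+o_P(1).
\]
The summands are independent and centred, with total variance $\Psi$. Their absolute moments of order $2+\kappa$ sum to at most $CKn^{-\kappa/2}$. The matrices $\Sigma^{-1/2}M$ are bounded, so Lyapunov's theorem and the Cram\'er--Wold device give the normal limit. \qed

\subsubsection{Proof of Theorem~\ref{thm:var}}\label{pf:var}

The preceding proof gives $\hat M=M+o_P(1)$. By integration along the segment from $\theta_0$ to $\hat\theta$,
\[
\E_N\|\psi(\cdot,\hat\theta,\hat\eta)-\psi_0\|^2
\le2\hat r^2+2\|\hat\theta-\theta_0\|^2\,\E_N\Bigl(\sup_\theta\|\partial_\theta\psi(\cdot,\theta,\eta_0)\|+\Delta_{\hat\eta}\Bigr)^2=o_P(1).
\]
Jensen's inequality within each cluster and the second part of Lemma~\ref{lem:hajek} now yield
\[
\frac1{N_k}\sum_j\|\bar\psi_{k,j}-\phi_k(U_{k,j})\|^2=o_P(1).
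\]
The vectors $\phi_k(U_{k,j})$, $j\le N_k$, are i.i.d.\ and centred, with bounded moments of order $2+\kappa$. By the weak law for triangular arrays, their empirical second-moment matrix is $\Var(\phi_k(U_{k,1}))+o_P(1)$. The Cauchy--Schwarz inequality and $n/N_k\le1$ give $\hat\Psi=\Psi+o_P(1)$. \qed

\subsubsection{Proof of Theorem~\ref{thm:pilot}}\label{pf:pilot}

By (D), the pilot is independent of the sub-array. Given $\tilde\eta$, the sub-array averages of $\|f_{\tilde\eta}\|^2$ and $\Delta_{\tilde\eta}^2$ have means $P\|f_{\tilde\eta}\|^2$ and $P\Delta_{\tilde\eta}^2$. Assumption~\ref{as:fits} therefore holds on the sub-array. The proof of Theorem~\ref{thm:finite} is unaffected when the fits use cells outside the array being averaged, provided that $\check\eta$ avoids the clusters of $S$. The matrix $\Psi$ changes by $o(1)$, because
\[
\Bigl|\frac{n-t}{N_k-t}-\frac n{N_k}\Bigr|\le\frac t{n-t}.
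\]
So Theorems~\ref{thm:gmm} and~\ref{thm:var} apply to the sub-array. Finally, the averages of $\phi_k(U_{k,j})$ over $j\le N_k$ and over $t<j\le N_k$ differ in mean square by
\[
\frac{t}{N_k(N_k-t)}\,\E\|\phi_k(U_{k,1})\|^2=o(1/n).
\]
By Lemma~\ref{lem:hajek}, the averages of $\psi_0$ over the two arrays differ by $o_P(n^{-1/2})$. \qed

\subsubsection{Proof of Theorem~\ref{thm:minimax}: upper bounds}\label{pf:upper}

All constants in this proof are absolute. The orthogonal score is $a_\eta-\theta b_\eta$, where $a_\eta=(D-\pi(X))(Y-\ell(X))$ and $b_\eta=(D-\pi(X))^2$. Put $z_\eta=(a_\eta,b_\eta)'$. The residuals $V$ and $Y-\ell_0(X)=\theta_0V+\varepsilon$ have conditional mean zero given $X$ and bounded fourth moments. Expanding the products gives
\begin{align*}
\|P(z_\eta-z_{\eta_0})\|&\le CP\|\eta-\eta_0\|^2,\\
\|z_\eta-z_{\eta_0}\|&\le C(1+|\varepsilon|)\|\eta(X)-\eta_0(X)\|+C\|\eta(X)-\eta_0(X)\|^2 .
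\end{align*}
By \eqref{eq:accuracy} and the Cauchy--Schwarz inequality, the expected mean square of $z_{\hat\eta_I}-z_{\eta_0}$ is at most $C\delta^2$, in and out of sample. This also holds for the audit fit, whose training set is permitted and is chosen independently of the data.

Consider three estimators $\hat z=(\hat a,\hat b)'$, the last two for $m\ge1$, with associated numbers $r$:
\begin{align*}
\hat z&=\E_Nz_{\hat\eta}, & r&=\delta;\\
\hat z&=\E_Sz_{\check\eta}, & r&=\delta^2+m^{-1/2};\\
\hat z&=\E_Nz_{\hat\eta}+\E_S(z_{\check\eta}-z_{\hat\eta}), & r&=\delta^2+\delta m^{-1/2}.
\end{align*}
In each case $\E\|\hat z-\E_Nz_{\eta_0}\|\le Cr$. The first case follows from Jensen's inequality and the second from Lemma~\ref{lem:array}. The third follows from Theorem~\ref{thm:finite} with $z$ in place of $\psi$, since its proof does not use the moment restriction. With one fit, use the second estimator if $m>\delta^{-2}$ and the first otherwise. With two fits, use the third if $m\ge1$ and the first if $m=0$. Then $r\le2\delta_0$, and $r$ is at most a constant times the claimed rate.

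Set $\hat\theta=\hat a/\hat b$, or zero if $\hat b=0$. We have $\theta^*=\theta_0+\E_N[V\varepsilon]/\E_NV^2$. By Lemma~\ref{lem:array}, outside an event of probability $C/n$ we have $\E_NV^2\ge1/4$ and $|\theta^*|\le2$. If in addition $\|\hat z-\E_Nz_{\eta_0}\|\le u\le1/8$, then
\[
|\hat\theta-\theta^*|=\frac{|(\hat a-\E_Na_{\eta_0})-\theta^*(\hat b-\E_Nb_{\eta_0})|}{\hat b}\le24u.
\]
Therefore
\begin{equation}\label{eq:tail}
\Pr(|\hat\theta-\theta^*|>24u)\le Cr/u+C/n\qquad(0<u\le1/8).
\end{equation}
Take $u=8Cr$, with $\delta_0$ small and $n_0$ large. The bound also holds after projecting $\hat\theta$ on $[-2,2]$, which gives the GMM estimator for that parameter space. \qed

\subsubsection{Proof of Theorem~\ref{thm:minimax}: lower bounds}\label{pf:lower}

Fix a procedure, take $\delta_0\le1/2$, and relabel the dimensions so that $N_1=n$. We use arrays $W_\bi=Z_{i_1}$ with i.i.d.\ rows $Z_j=(Y_j,D_j,X_j)$. They satisfy (SE) and (D). A permitted set $I$ meets a set of rows $R\subset[n]$ with $|R|\ge n-m$. Below, $\|\cdot\|_4$ is the $L^4$ norm over all sources of randomness.

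\textbf{Step 1 (two experiments).} Let $0<s\le1$ and $0<\tau\le s/30$, and let $L$ be a large integer. Draw $h(1),\dots,h(L)$ independently from $\frac12N(\tau,s^2)+\frac12N(-\tau,s^2)$. In experiment $\sigma\in\{+1,-1\}$, given $h$, let $X$ be uniform on $[L]$, let $D\in\{-1,1\}$, and let
\[
\pi_0(x)=\sigma\tanh\bigl(\tau h(x)/s^2\bigr),\qquad Y=-\sigma\tau D+h(X)+\varepsilon,
\]
with $\varepsilon$ an independent standard normal variable. Thus $\theta_0=-\sigma\tau$.

If $\varphi_s$ is the $N(0,s^2)$ density, then for $D=\pm1$ and $y\in\R$,
\[
\frac{\varphi_s(y-\tau)+\varphi_s(y+\tau)}2\cdot\frac{1+\sigma D\tanh(\tau y/s^2)}2=\frac12\varphi_s(y-\sigma\tau D).
\]
So, given distinct $X_1,\dots,X_n$, the joint law of $h$ and the data has the following description. The $D_j$ are uniform signs, and
\begin{equation}\label{eq:rep}
h(X_j)=\xi_j+\sigma\tau D_j,\qquad Y_j=\xi_j+\varepsilon_j,
\end{equation}
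with $\xi_j\sim N(0,s^2)$. The values of $h$ off the sample keep their mixture law. These values and all the $D_j$, $\xi_j$ and $\varepsilon_j$ are independent. In particular, the data have the same law in both experiments.

Every learner below has $\hat\pi_I\equiv0$ and returns functions that vanish outside $[L]$. We have $\|h(x)\|_4\le3^{1/4}s+\tau\le1.4s$ and $|\pi_0|\le\tau|h|/s^2$. Since $\ell_0=h+\theta_0\pi_0$,
\begin{equation}\label{eq:error}
\|\hat\eta_I(x)-\eta_0(x)\|\le2|\pi_0(x)|+|\hat\ell_I(x)-h(x)|,\qquad\|\pi_0(x)\|_4\le1.4\tau/s.
\end{equation}

\textbf{Step 2 (reduction to a coupling).} The learner may depend on $\sigma$, on $h$, and on a family $G=(G_A)$ of i.i.d.\ standard normal variables indexed by non-empty subsets of $[L]$. The family $G$ is independent of $h$ and the data. Each realisation of $(h,G)$ defines one array law and one deterministic learner. Let $X_0$ be a fresh covariate, put $C_0=320000$, and define
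\[
\theta^\dagger=\frac1n\sum_{j=1}^nD_j\bigl(Y_j-h(X_j)\bigr).
\]
We attach the signs $\pm$ to quantities from the two experiments.

\begin{lemma}\label{lem:reduction}
Suppose that $ns^2\ge C_0$ and that the following hold for all large $L$.
\begin{enumerate}[(a)]
\item Given the data, $\hat\ell_I(x)$ involves $(h,G)$ only through $h(x)$ and the $G_A$ with $A\subset\{x,X_1,\dots,X_n\}$.
\item For permitted $I$ and $0\le j\le n$, the variable $\Phi=\|\hat\eta_I(X_j)-\eta_0(X_j)\|^4$ satisfies $\E\Phi\le(0.6\delta)^4$, and $\E[\Phi^2\mid X_0,\dots,X_n]$ is bounded uniformly in $L$.
\item Given distinct $X_1,\dots,X_n$, the experiments can be coupled so that, with probability at least $0.95$, the procedure sees the same data and fits in both and $\theta_-^\dagger-\theta_+^\dagger\ge\tau$.
\end{enumerate}
Then some admissible pair has $\Pr(|\hat\theta-\theta^*|\ge\tau/4)>1/4$. The same is true with $\theta_0$ in place of $\theta^*$.
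\end{lemma}

\begin{proof}
We first show that $(h,G)$ defines an admissible pair with probability tending to one as $L\to\infty$, with $\bN$ fixed. Take two copies of $\Phi$ that use the same $(h,G)$ and conditionally independent draws of the data and $X_0$. Their covariance is $\Var(\E[\Phi\mid h,G])$. Their two lists of covariates are independent. By (a), the copies are conditionally independent given these lists whenever the lists are disjoint. The lists overlap with probability at most $(n+1)^2/L$, so the variance tends to zero by (b). There are finitely many pairs $(I,j)$, and thus \eqref{eq:accuracy} holds with probability tending to one. The law of large numbers and $1.4^4<4$ give the same for $Ph^4\le4$. Since $\hat\pi_I\equiv0$, \eqref{eq:accuracy} implies $PV^2=1-P\pi_0^2\ge1-\delta^2\ge1/2$. Fix $L$ so large that inadmissibility has probability at most $0.05$ in each experiment and a tie among $X_1,\dots,X_n$ has probability at most $0.01$.

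Next, regard $V$, $D$ and $\varepsilon$ as vectors in $\R^n$. Then
\[
\theta^*-\theta^\dagger=\Bigl(\frac V{\|V\|^2}-\frac D{\|D\|^2}\Bigr)'\varepsilon .
\]
Given $(h,X,D)$, this is centred normal with variance $\|V-D\|^2/(n\|V\|^2)$. By \eqref{eq:error} and Markov's inequality, with probability at least $0.99$ we have $\|V-D\|^2\le200n\tau^2/s^2\le n/4$. On that event $\|V\|^2\ge n/4$, and the variance is at most $800\tau^2/(ns^2)$. Chebyshev's inequality gives $\Pr(|\theta^*-\theta^\dagger|>\tau/4)\le0.05$ in each experiment.

Under the coupling, with a common seed for the procedure, there is thus probability at least $0.84$ that $\hat\theta_+=\hat\theta_-$ and $\theta_-^*-\theta_+^*\ge\tau/2$. In one of the experiments, therefore, $\Pr(|\hat\theta-\theta^*|\ge\tau/4)\ge0.42$. Discarding the inadmissible realisations leaves at least $0.37$, so some admissible realisation has error probability above $1/4$. The two values of $\theta_0$ differ by $2\tau$, and the same argument applies to them.
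\end{proof}

We take $n_0\ge C_0$ and use the following coupling fact. The total variation distance between a standard normal vector and its translate by $\Gamma$ is at most $\|\Gamma\|/\sqrt{2\pi}$. Hence there are standard normal vectors $G^+$ and $G^-$ with
\begin{equation}\label{eq:couple}
\Pr(G^-=G^++\Gamma)\ge0.95\qquad\text{whenever }\|\Gamma\|\le0.1 .
\end{equation}

\textbf{Step 3 (the term $\delta/\sqrt{m+1}$, for any number of fits).} Set
\[
s=1,\qquad\tau=\frac\delta{160\sqrt{m+1}},\qquad\nu=\Bigl\lceil\frac n{4(m+1)}\Bigr\rceil .
\]
For $Q\subset[n]$, write $X_Q=\{X_j:j\in Q\}$ and $D_Q=\prod_{j\in Q}D_j$. For $x\in[L]$, let $R_x=\{j\in R:X_j\ne x\}$. If the training covariates $X_j$, $j\in R$, are distinct, define
\begin{equation}\label{eq:H}
H_R(x)=\binom{n-1}{\nu-1}^{1/2}\binom{|R_x|}{\nu-1}^{-1}\sum_{Q\subset R_x,\ |Q|=\nu-1}G_{\{x\}\cup X_Q}\,D_Q .
\end{equation}
Otherwise put $H_R=0$. The learner returns $\hat\ell_I=h+(\delta/4)H_R$. It uses no observation outside its training sample, and it satisfies (a).

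We check (b). The Gaussian coefficients in \eqref{eq:H} have distinct indices, and $|R_x|\ge n-1-m$. So, given $h$ and the data, $H_R(x)$ is centred normal with variance at most
\[
\frac{\binom{n-1}{\nu-1}}{\binom{n-1-m}{\nu-1}}
=\prod_{u=0}^{\nu-2}\Bigl(1+\frac m{n-1-m-u}\Bigr)
\le\exp\Bigl(\frac{m(\nu-1)}{n-m-(\nu-1)}\Bigr)\le e .
\]
The last step uses $m(\nu-1)\le n/4$, $\nu-1\le n/4$ and $m\le n/2$. By \eqref{eq:error}, the error has $L^4$ norm at most $2.8\tau+(3e^2)^{1/4}\delta/4<0.6\delta$. Its conditional eighth moment is bounded as well.

We check (c). Use the same $X_j$, $D_j$, $\xi_j$, $\varepsilon_j$ and off-sample values of $h$ in both experiments. By \eqref{eq:rep}, the data agree and $h_+(X_j)-h_-(X_j)=2\tau D_j$. Hence $\theta_-^\dagger-\theta_+^\dagger=2\tau$. Given these variables, define
\[
\Gamma_{X_Q}=\frac{8\tau}\delta\binom{n-1}{\nu-1}^{-1/2}D_Q\qquad\text{for }Q\subset[n],\ |Q|=\nu,
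\]
and set $\Gamma_A=0$ for all other $A$. Then
\[
\|\Gamma\|=\frac{8\tau}\delta\sqrt{\frac n\nu}\le\frac{16\tau\sqrt{m+1}}\delta=0.1 .
\]
Couple $G^+$ and $G^-$ conditionally by \eqref{eq:couple}. Each has the standard normal conditional law, so each is independent of the other variables in its own experiment.

On the event $G^-=G^++\Gamma$, all permitted fits agree. If $x$ is not a sample point, neither $h(x)$ nor any coefficient in \eqref{eq:H} changes. If $x=X_j$, whether or not $j\in R$, each summand in \eqref{eq:H} increases by
\[
\Gamma_{X_{Q\cup\{j\}}}D_Q=\frac{8\tau}\delta\binom{n-1}{\nu-1}^{-1/2}D_j,
\]
because $D_Q^2=1$. Thus $(\delta/4)H_R(X_j)$ increases by $2\tau D_j$ for every $R$. This exactly offsets $h_-(X_j)-h_+(X_j)=-2\tau D_j$. Lemma~\ref{lem:reduction} gives
\[
\Risk_\infty\ge\frac{\delta}{640\sqrt{m+1}} .
\]

\textbf{Step 4 (the term $\delta^2$).} If $n\delta^2<16C_0$, then $\delta^2\le C\delta/\sqrt{m+1}$, and Step 3 suffices. Otherwise set $s=\delta/4$ and $\tau=\delta^2/120$, and let the learner return zero. Then $ns^2\ge C_0$ and (a) holds. By \eqref{eq:error}, the error has $L^4$ norm at most $2.8\tau/s+1.4s<0.6\delta$, and (b) follows. Using the same $X_j$, $D_j$, $\xi_j$ and $\varepsilon_j$ in both experiments gives (c). Hence $\Risk_\infty\ge\delta^2/480$.

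\textbf{Step 5 (one fit).} Set $s=1$ and $\tau=\frac1{30}\min\{\delta,(m+1)^{-1/2}\}$. Let
\[
\hat\ell_I(x)=\begin{cases}h(x)-\sigma\tau D_j&\text{if $x=X_j$ for exactly one $j\in R$},\\ h(x)&\text{otherwise.}\end{cases}
\]
This is contamination at the training points, of the kind used by \citet{CCDDHNR} to illustrate overfitting. The error has $L^4$ norm at most $3.8\tau$, and (a) and (b) hold.

For (c), use the same data, seed and off-sample values of $h$ in both experiments. The procedure then chooses the same $I$. Given these variables, the $\xi_j$ are independent $N(Y_j/2,1/2)$. Put $\xi_j^-=\xi_j^+$ for $j\in R$. The shift $(2\tau D_j)_{j\notin R}$ has norm at most $2\tau\sqrt{2m}<0.1$ after standardisation. By \eqref{eq:couple}, we can arrange with probability at least $0.95$ that $\xi_j^-=\xi_j^++2\tau D_j$ for all $j\notin R$.

On that event, \eqref{eq:rep} shows that both fits equal $\xi_j^+$ at $X_j$ for $j\in R$, and $\xi_j^++\tau D_j$ for $j\notin R$. Moreover, $\theta_-^\dagger-\theta_+^\dagger=2\tau|R|/n\ge\tau$. So $\Risk_1\ge\tau/4$.

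Since $\Risk_B$ is non-increasing in $B$, Steps 3--5 give all the lower bounds. \qed

\subsubsection{Proof of Corollary~\ref{cor:threshold}}\label{pf:cor}

Uniform equivalence to the oracle implies $\sqrt n\,\Risk_B\to0$. Theorem~\ref{thm:minimax} then gives necessity in (i) and (ii). For (ii), note that $\sqrt{n/(m_n+1)}\ge1$. Sufficiency follows from \eqref{eq:tail} with $u=\epsilon/\sqrt n$, for each fixed $\epsilon>0$. For (iii), take $\delta_n=(m_n+1)^{1/4}n^{-3/8}$. Then $n^{1/4}\delta_n\to0$, while $\sqrt n\,\delta_n/\sqrt{m_n+1}\to\infty$. Apply the lower bound for $\theta_0$. \qed

\subsubsection{Proof of the claim in Remark~\ref{rem:synthetic}}\label{pf:synthetic}

We modify the experiments so that the learner can recognise genuine records. For each value of $(X,D)$, draw three independent $N(0,3/2)$ variables in advance and subtract their average. Given $(X,D)$, let $\varepsilon$ be uniform on the three resulting numbers. Each of them is marginally standard normal, so \eqref{eq:rep} and the accompanying description are unchanged. Also $\E[\varepsilon\mid D,X]=0$, and $P\varepsilon^4\le4$ with probability tending to one as $L\to\infty$.

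The law of a cell now has finite support. Let the learner discard duplicates and all records outside this support. It applies the earlier rule if between $n-m$ and $n$ records remain, and returns zero otherwise. On genuine permitted samples this changes the fit only if two covariates coincide. That event has probability $O(n^2/L)$, so the added risk tends to zero and admissibility is preserved.

Consider an idealised run in which the learner discards every record other than $Z_1,\dots,Z_n$. Its queries are functions of $h$, $G$, the data and the seed. Given these, and with distinct covariates, the outcome coordinate of each unobserved support point has a continuous law. Almost surely no query contains such a point, so the actual run coincides with the idealised one. In the idealised run each call returns either a permitted fit or zero. The couplings above therefore apply. In Step 5, take $R=[n]$ if the call contains too few genuine records. \qed

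\subsection{Auxiliary Lemmas}

The first lemma is the variance formula for sampling without replacement, applied in each dimension.

\begin{lemma}[Sampling a block]\label{lem:block}
Let $(a_\bi)_{\bi\in[\bN]}$ be a fixed array of vectors, with averages $\bar a$ over $[\bN]$ and $\bar a_S$ over the random block $S$. Then $\E\bar a_S=\bar a$ and
\[
\E\|\bar a_S-\bar a\|^2\le\frac1{mN}\sum_\bi\|a_\bi\|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat scalar arrays, viewed as vectors in $\bigotimes_k\R^{N_k}$. Let $w_k\in\R^{N_k}$ have entries $(N_k/m)1\{j\in S_k\}$. Then $\bar a_S=N^{-1}(\bigotimes_kw_k)'a$, which has mean $\bar a$. Let $\Pi_k$ be the orthogonal projection on constant vectors. The inclusion probabilities $m/N_k$ and $m(m-1)/(N_k(N_k-1))$ give
\[
N_k^{-1}\E[w_kw_k']=\Pi_k+c_k(\mathrm{Id}-\Pi_k),\qquad c_k=\frac{N_k-m}{m(N_k-1)}\le\frac1m .
\]
By independence, $\E\bar a_S^2=N^{-1}a'\bigotimes_k\{\Pi_k+c_k(\mathrm{Id}-\Pi_k)\}a$. Expand the product into $2^K$ mutually orthogonal projections. The term $\bigotimes_k\Pi_k$ contributes $\bar a^2$, and every other term has coefficient at most $1/m$.
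\end{proof}

The next two lemmas are standard; see \citet{DDG21} and \citet{CKMS}. The first proof averages over transversals, as in \citet{ChenChiang}.

\begin{lemma}[Variance of a block average]\label{lem:array}
Assume (SE) and (D). If $I=I_1\times\dots\times I_K$, $u=\min_k|I_k|$ and $P\|f\|^2<\infty$, then $\E_If$ has mean $Pf$ and $\E\|\E_If-Pf\|^2\le P\|f\|^2/u$.
\end{lemma}

\begin{proof}
For injections $\gamma_k:[u]\to I_k$, the observations $W_{(\gamma_1(j),\dots,\gamma_K(j))}$, $j\in[u]$, are i.i.d. The average of $f$ over them satisfies the stated bound. Averaging over all choices of injections gives $\E_If$, and Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}[Cluster-level projections]\label{lem:hajek}
Assume (SE), (D), $P\psi_0=0$ and $P\|\psi_0\|^2\le C$. Then
\[
\E\Bigl\|\E_N\psi_0-\sum_{k=1}^K\frac1{N_k}\sum_{j=1}^{N_k}\phi_k(U_{k,j})\Bigr\|^2\le\frac{CK^2}{n^2}.
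\]
Moreover, the average of $\psi_0(W_\bi)$ over the cells with $i_k=j$ differs from $\phi_k(U_{k,j})$ by at most $CK/n$ in mean square.
\end{lemma}

\begin{proof}
Put $\zeta_\bi=\psi_0(W_\bi)-\sum_k\phi_k(U_{k,i_k})$. Then $\E\|\zeta_\bi\|^2\le C$ and $\E[\zeta_\bi\mid U_{k,i_k}]=0$ for every $k$. Cells sharing no cluster are independent. Cells sharing only cluster $j$ of dimension $k$ are conditionally independent given $U_{k,j}$. Thus $\zeta_\bi$ and $\zeta_{\bi'}$ are uncorrelated unless the cells share at least two clusters. Such pairs form a fraction at most $K^2/n^2$ of all pairs, which proves the first claim. Likewise, among cells with $i_k=j$, the variables $\psi_0(W_\bi)-\phi_k(U_{k,j})$ are uncorrelated unless the cells share a second cluster. These pairs form a fraction at most $K/n$.
\end{proof}

\end{document}
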